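\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{abstract}
The symmetric group $\Sn_n$ acts on the cohomology ring $D_n$ of the space of $n$ distinct points in $SU_2$, taken up to translation. This ring is the internal zonotopal algebra of the Gale dual of the braid arrangement. Matherne, Miyata, Proudfoot and Ramos conjectured that it is strongly equivariantly log concave, and checked this by computer in degrees at most $14$. We prove the conjecture for all $n$ and in all degrees. The same statement follows for the reduced Orlik--Terao algebra of the braid arrangement. The proof combines a family of free Lie algebras over the projective line with character estimates.
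\end{abstract}
\title[Equivariant Log Concavity and Zonotopal Algebras]{Equivariant Log Concavity and the Internal Zonotopal Algebra of Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Many sequences of numbers attached to a hyperplane arrangement are log concave. The best known example is the sequence of Betti numbers of the complement, and this result extends to all matroids \cite{AHK}.

When a finite group acts on the arrangement, these numbers are dimensions of representations, and one can ask whether the inequalities come from inclusions. A graded representation $V=\bigoplus V^i$ is \textit{strongly equivariantly log concave} if $V^{i+1}\otimes V^{j-1}$ is isomorphic to a subrepresentation of $V^i\otimes V^j$ whenever $i\geq j\geq 1$. We call $i+j$ the degree of this condition. The notion goes back to Gedeon, Proudfoot and Young \cite{GPY}.

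Our subject is the graded representation of $\Sn_n$,
\[
D_n=H^{2*}(\mathrm{Conf}(n,SU_2)/SU_2;\CC),
\]
whose Hilbert series is $(1+q)(1+2q)\cdots(1+(n-2)q)$. It is the symmetric algebra of the cycle space of the complete graph, modulo the squares of the triangles \cite[Appendix]{MMPR}. Berget \cite{berget} identified this algebra, which Mathieu had studied \cite{mathieu}, with the internal zonotopal algebra of the Gale dual of the braid arrangement. Up to a sign twist, its graded pieces are Whitehouse's lifts of the Eulerian representations \cite{ER}. Confirming a conjecture of Moseley, Proudfoot and Young \cite{MPY}, Pagaria \cite{pagaria} showed that $D_n$ is isomorphic, as a graded representation, to the reduced Orlik--Terao algebra $M_n$ of the braid arrangement.

Matherne, Miyata, Proudfoot and Ramos \cite[Conjecture~1.6]{MMPR} conjectured that $D_n$ and $M_n$ are strongly equivariantly log concave. Using representation stability and a computer, they proved this for $D_n$ in degrees at most $14$. Our main result is the following.

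\begin{theorem*}
For all $n\geq1$ and $i\geq j\geq 1$, the representation $D_n^{i+1}\otimes D_n^{j-1}$ of $\Sn_n$ is isomorphic to a subrepresentation of $D_n^i\otimes D_n^j$. Thus $D_n$ and $M_n$ are strongly equivariantly log concave.
\end{theorem*}

The restriction of $D_{n+1}$ to $\Sn_n$ is the cohomology of $\mathrm{Conf}(n,\mathbf R^3)$, so that case of the same conjecture follows too. Homan \cite{homan} proved it in degrees at most $19$, using an $\mathrm{FI}^\sharp$-module structure that $D_n$ lacks. We do not treat the two remaining cases, which concern Orlik--Solomon algebras.

The theorem says that $D_n\otimes D_n$ has the bigraded character of a representation of $GL_2\times\Sn_n$. We split the generating function of these characters as $T+\Exp(L)H$. The series $L$ is the character of a space carrying a pencil of free Lie brackets, and $T$ comes from the sections of a vector bundle on the line that parametrizes the pencil. In the remainder $H$, apart from coefficients that are visibly characters, the identity permutation outweighs all the others together. The estimates that prove this have finitely many initial cases. These were computed by hand and are recorded in Sections~\ref{sec:small} and~\ref{sec:main}.

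\section{A worked example}\label{sec:example}
We first illustrate the splitting when $n=6$ and $i=j=3$. Let $\chi$ be the character of
\[
D_6^3\otimes D_6^3-D_6^4\otimes D_6^2-\Ind_{\Sn_5}^{\Sn_6}(D_5^3\otimes D_5^3).
\]
Formula \eqref{eq:char} below gives these values.
\[
\begin{array}{c|ccccccccccc}
\text{class}&1^6&21^4&2^21^2&2^3&31^3&321&3^2&41^2&42&51&6\\ \hline
\text{size}&1&15&45&15&40&120&40&90&90&144&120\\
D_6^2&35&-1&3&7&-1&-1&-1&-1&-1&0&1\\
D_6^3&50&-2&-2&-6&-1&1&2&0&0&0&0\\
D_6^4&24&0&0&8&0&0&3&0&0&-1&-1\\
\chi&1444&4&-4&-20&1&1&7&0&0&-1&1
\end{array}
\]
The sum of $|\chi(w)|$ over $w\neq1$ is $1244$, which is less than $\chi(1)$. Hence $\chi$ is a character, and $D_6^4\otimes D_6^2$ embeds in $D_6^3\otimes D_6^3$. The function $\chi$ is a coefficient of $H$, and the induced representation comes from the factor $\Exp(L)$.

This kind of argument cannot suffice in general. When $n$ is large compared with $i+j$, most irreducible representations do not occur in $D_n^i\otimes D_n^j$ at all.

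\section{Symmetric function background}
Throughout,
\[
A=q_1+q_2,\qquad B=q_1q_2,\qquad \Delta=(1-q_1)(1-q_2)=1-A+B,
\]
and $s_{i,j}$ is the Schur polynomial in $q_1,q_2$. For symmetric polynomials we write $f\leq g$ if $g-f$ is a non-negative combination of the $s_{i,j}$. We let $|f|$ be the result of replacing each Schur coefficient of $f$ by its absolute value, so that $|fg|\leq|f||g|$. Series $f=\sum f_nz^n$ are compared coefficientwise, and $\mathcal P$ is the set of series $f\geq0$. We write $\theta=z\,d/dz$.

The operator
\[
\pi(f)=\frac{q_1f(q_1,q_2)-q_2f(q_2,q_1)}{q_1-q_2}
\]
is linear over symmetric polynomials. We have $\pi(q_1^k)=s_{k,0}$, $\pi(q_2)=\pi(q_1^{-1})=0$ and $\pi(1/(1-q_1))=1/\Delta$.

Frobenius characters are written in the power sums $p_k$. A monomial $q_1^iq_2^jp_\mu$ has \textit{arity} $|\mu|$ and \textit{excess} $i+j-|\mu|$. The part of $f$ of excess $e$ is $f^{[e]}$, and $f^{[\geq e]}$ has the evident meaning. The \textit{identity part} of $f$ is obtained by setting $p_1=z$ and all other $p_k=0$. We put $\Exp(f)=\exp\sum_k p_k[f]/k$, where $p_k[q_i]=q_i^k$.

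Call $f=\sum f_\mu p_\mu$ \textit{effective} if the coefficient of each $s_{i,j}$ is Schur positive. Products of effective series are effective. Define
\[
\|f\|=\sum_\mu|f_\mu|z^{|\mu|},
\]
so that $\|fg\|\leq\|f\|\,\|g\|$. Character values are bounded by degrees. Hence a symmetric function $\sum_{\mu\vdash n}c_\mu p_\mu$ is Schur positive provided that
\begin{equation}\label{eq:dom}
c_{1^n}\geq\sum_{\mu\neq1^n}|c_\mu|.
\end{equation}

Let $W=\CC^2$, with character $A$. All of our vector bundles on $\mathbf P(W)$, and all maps between them, are $GL(W)$-equivariant, so maps have constant rank. The character of a bundle is that of its fiber at the torus fixed point where $\OO(-1)$ has character $q_1$. A bundle $\K$ is \textit{seminegative} if $H^0(\K(-1))=0$, that is, if it is a sum of line bundles of degree at most $0$. This property passes to subbundles, extensions and tensor products.

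\begin{lemma}\label{lem:pi}
If $\Sn_n$ acts on $\K$ and $\K(-1)$ is seminegative, then $\pi(\ch\K)$ is effective.
\end{lemma}
\begin{proof}
By localization, $\pi(\ch\K)$ is the character of $H^0(\K^*)^*-H^1(\K^*)^*$. The second space is zero.
\end{proof}

\section{The character of $D_n\otimes D_n$}
\subsection{The generating function}
Let $\nu_1(t)=t-1$ and $\nu_k(t)=\sum_{d\mid k}\mu(d)t^{k/d}$ for $k\geq2$. Pagaria \cite{pagaria} proved that
\[
1+(1-q)\sum_{n\geq1}\ch D_n(q)=\Exp\Big((1-q)\sum_{n\geq1}q^{n-1}\ch\Lie_n\Big),
\]
where $\ch\Lie_n=\frac1n\sum_{d\mid n}\mu(d)p_d^{n/d}$. Equivalently, the graded trace of a permutation with $n_k$ cycles of length $k$ is
\begin{equation}\label{eq:char}
\frac1{1-q}\prod_{k\geq1}\prod_{s=0}^{n_k-1}q^k\big(\nu_k(1/q)+ks\big).
\end{equation}
In particular, adding a fixed point multiplies the trace by $1+(n_1-1)q$. This is the factorization of the restriction of $D_{n+1}$ studied in \cite{mathieu,MPY,berget}.

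Put
\[
X=\sum_{n\geq1}\sum_{i,j}q_1^iq_2^j\ch(D_n^i\otimes D_n^j).
\]
The coefficient of $s_{i,j}$ in arity $n$ is the Frobenius character of $D_n^i\otimes D_n^j-D_n^{i+1}\otimes D_n^{j-1}$. Our goal is therefore to show that $X$ is effective.

By \eqref{eq:char}, the series $Z=1+\Delta X$ is a product of hypergeometric series $Z_k(p_k)$. Their term ratios show that $w_k=kp_k\,\partial\log Z/\partial p_k$ satisfies
\begin{equation}\label{eq:riccati}
w_k=B^kp_k\Big(\big(\nu_k(1/q_1)+w_k\big)\big(\nu_k(1/q_2)+w_k\big)+kp_k\frac{\partial w_k}{\partial p_k}\Big).
\end{equation}
We solve this for $k\geq2$ as follows. With $S=\nu_k(q_1)+\nu_k(q_2)$ and $P=\nu_k(q_1)\nu_k(q_2)$, let
\begin{equation}\label{eq:m}
m_0=1,\qquad m_r=(S+kr)m_{r-1}+P\sum_{a+b=r-2}m_am_b.
\end{equation}
Put $\bar\nu_k(t)=\nu_k(t)/(t^2-t)$ and, for $n=k(r+1)$,
\[
K_{k,n}=\tfrac1n\,\bar\nu_k(q_1)\bar\nu_k(q_2)\,m_r.
\]
Write $f[N]$ for the part of a polynomial $f$ of degree $N$. Then
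\begin{equation}\label{eq:kappa}
\sum_{k\geq2}\log Z_k=\Delta\kappa,\qquad \kappa=\sum_{k\geq2}\ \sum_{k\mid n}\ \sum_N B^{n-2-N}K_{k,n}[N]\,p_k^{n/k}.
\end{equation}
The term indexed by $n$ and $N$ has excess $n-4-N$.

\subsection{The terms of negative excess}
Define $u$ by $u=z(1+q_1u)(1+q_2u)$. Its coefficients are the Narayana polynomials. We will use the following elements of $\mathcal P$:
\[
y=Bzu,\qquad v=\frac uz=\frac1{1-Az-y},\qquad \ell=\int_0^z v\,dz,
\]
\[
\Pi=\frac{\theta u}{u}=\frac1{1-Az-2y}=\frac v{1-Bu^2}.
\]
Differentiation shows that $\ell=\sum_iq_i^{-1}\log(1+q_iu)-u$, and that
\begin{equation}\label{eq:F}
F=(1+q_1u)e^{-q_1\ell}\quad\text{satisfies}\quad \frac{dF}{du}=Bz(1+q_1u)F.
\end{equation}

For a set $I$ of size $n\geq1$, let $V_I\subset\CC^I$ consist of the vectors with sum zero. The space $W\otimes V_I$ has a symplectic form with values in $\det W$. Let $\bigwedge_0$ denote the kernel of contraction with this form, and define
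\[
\A_I=\mathrm{Hom}\big(\det V_I,\textstyle\bigwedge_0^{n-1}(W\otimes V_I)\big),\qquad \displaystyle L=\sum_{n\geq1}\ch(\Lie_n\otimes\A_n).
\]
Up to a sign twist, $\A_n$ is the top degree of the fermionic diagonal coinvariant ring of Kim and Rhoades \cite{KR}. Since $L$ is the character of a representation, $\Exp(L)$ is effective.

\begin{proposition}\label{prop:L}
The part of $\log Z$ of negative excess is $\log\Exp(L)$. The identity part of $L$ is $\ell$.
\end{proposition}
\begin{proof}
Write $q_i^k\nu_k(1/q_i)=1+d_i$. If we drop the $d_i$ and the derivative from \eqref{eq:riccati}, the solution is $U_k=p_k[u(p_1)]$, of excess $-k$. Each use of the derivative raises the excess by $k$. A factor $d_i$ raises it by $1$ if $k=1$, and by an amount between $k/2$ and $k-1$ otherwise. So the negative part of $w_1$ is $U_1$, and for $k\geq2$ we need only linearize in the $d_i$. This gives
\[
w_k^{[<0]}=U_k+\sum_i\frac{d_i}{1+q_i^kU_k}\,p_k\frac{\partial U_k}{\partial p_k}.
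\]
Integrating and summing over $k$, we obtain $\log\Exp(L')$, where
\[
L'=\ell(p_1)+\sum_{d\geq2}\frac{\mu(d)}d\sum_iq_i^{-1}\log(1+q_i^dU_d).
\]
For $d\geq2$ and $n=dm$, Lagrange inversion shows that the coefficient of $p_d^m$ in $L'$ is $\mu(d)/n$ times
\begin{equation}\label{eq:lagrange}
[t^{m-1}]\ (1+q_1^dt)^m(1+q_2^dt)^m\sum_i\frac{q_i^{d-1}}{1+q_i^dt}.
\end{equation}
On the other hand, $\bigwedge_0^{n-1}=\bigwedge^{n-1}-B\bigwedge^{n-3}$. So a permutation of cycle type $d^m$ acts on $\A_n$ with trace
\[
(-1)^{n-m}[t^{n-1}]\ \Big(\frac1{1+q_1t}+\frac1{1+q_2t}-1\Big)\prod_i\big(1-(-q_it)^d\big)^m.
\]
This equals \eqref{eq:lagrange} if $d\geq2$. If $d=1$ it equals $u_n$, again by Lagrange inversion. Hence $L'=L$.
\end{proof}

\subsection{The splitting}
Define
\[
T=\pi\left(\frac{\Exp((1-q_1)L)-1}{1-q_1}\right),\qquad H=\big(X\,\Exp(-L)\big)^{[\geq0]},
\]
and let $h$ be the identity part of $H$. We also need three series in $p_2,p_3,\dots$,
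\[
\Gamma=\exp\big((\Delta\kappa)^{[\geq0]}\big),\qquad \Phi=\exp\big(B\kappa^{[-2]}-q_1\kappa^{[-1]}\big),\qquad \rho=\kappa^{[\geq0]}-q_2\kappa^{[\geq-1]}.
\]

\begin{proposition}\label{prop:split}
We have $X=T+\Exp(L)H$ and
\[
H=\Gamma h(p_1)+\pi\Big(\rho\, e^{-q_1\ell(p_1)}\int_0^1\Gamma^t\Phi^{1-t}dt\Big).
\]
In arity $n$ the series $H$ involves only those $s_{i,j}$ with $i\leq n-2$. For $j\geq2$ the coefficient of $s_{n-2,j}$ is $\ch(D_n^{n-2}\otimes D_n^j)$.
\end{proposition}
\begin{proof}
Since $L$ has excess $-1$, every term of $T$ has negative excess, and $\Exp(-q_1L)$ has excess $0$. Now
\[
(X-T)\Exp(-L)=\pi\left(\frac{Z\,\Exp(-L)-\Exp(-q_1L)}{1-q_1}\right).
\]
By Proposition~\ref{prop:L} the right side has no terms of negative excess. It is therefore $H$.

Write $\log\Exp((1-q_1)L)=(1-q_1)\sigma$, where $\sigma$ has negative excess. This series agrees with $\log Z$ in negative excess, so $\sigma|_{p_1=0}=((1-q_2)\kappa)^{[<0]}$. Taking the terms of excess $0$ gives $\Exp(-q_1L)=e^{-q_1\ell(p_1)}\Phi$. Likewise $Z\,\Exp(-L)$ is $\Gamma$ times a series in $p_1$. It follows that
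\[
H=\Gamma h(p_1)+\pi\Big(e^{-q_1\ell(p_1)}\frac{\Gamma-\Phi}{1-q_1}\Big).
\]
The stated formula follows from $\log\Gamma-\log\Phi=(1-q_1)\rho$.

In arity $m\geq2$ the degree of $X$ in $q_1$ is $m-2$. In arity $m\geq1$ the total degree of $\Exp(-L)$ is at most $m-1$. The arity one term of $X$ contributes nothing to $H$. These facts give the last two claims.
\end{proof}

\section{A pencil of free Lie algebras}\label{sec:lie}
The purpose of this section is to prove the following result.
\begin{theorem}\label{thm:T}
The series $T$ is effective.
\end{theorem}

\subsection{The construction}
We use the language of species. Juxtaposition denotes the Cauchy product, and $\F'(I)=\F(I\sqcup\{*\})$ is the derivative. The \textit{series} of a species is the identity part of its character.

Fix $w\in W$. For disjoint non-empty $I$ and $J$ there is an orthogonal decomposition $V_{I\sqcup J}=V_I\oplus V_J\oplus\CC\xi$. Define a product $\A_I\otimes\A_J\to\A_{I\sqcup J}$ by
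\[
(a\cdot_wb)(o_I\wedge o_J\wedge\xi)=a(o_I)\wedge b(o_J)\wedge(w\otimes\xi),
\]
where $o_I\in\det V_I$ and $o_J\in\det V_J$. This does not depend on the choice of $\xi$. It is commutative because $a(o_I)$ and $o_I$ have the same degree. It is associative because $(w\otimes\xi)\wedge(w\otimes\xi')$ depends only on $\xi\wedge\xi'$.

The product is linear in $w$. We thus obtain a bundle of Lie algebras inside a bundle of associative algebras on $\mathbf P(W)$,
\[
\g(I)=\Lie(I)\otimes\A_I\otimes\OO(-1)\ \subset\ \B(I)=\Ass(I)\otimes\A_I\otimes\OO(-1),
\]
where we set $\B(\emptyset)=\OO$. The character of $\g$ is $q_1L$, and the series of $\B$ is $1+q_1u$.

The action of $SL_2$ on pencils of Lie brackets was used by Dotsenko and Khoroshkin \cite{DK}. The next lemma parallels Dotsenko's description of the free algebra with two compatible associative products \cite{dotsenko}. Motzkin paths also index the basis in \cite{KR}.

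\begin{lemma}\label{lem:B}
Each fiber of $\B$ is a free associative algebra. The bundle $\G=\B_+/\B_+^2$ of generators is $\OO(-1)$ in arity one and is trivial in higher arity. Its series is $q_1z+Bzu$.
\end{lemma}
\begin{proof}
Since $\B(I)$ is a direct sum over the linear orders of $I$, we may work with $I=\{1<\dots<n\}$. Let $e_1,\dots,e_n$ be the standard basis of $\CC^I$, and let $w,w'$ be a basis of $W$. The map $a\mapsto a\wedge(w\otimes\sum e_i)$ embeds $\A_I$ in $\bigwedge^n(W\otimes\CC^I)$. Up to non-zero scalars it turns $\cdot_w$ into the wedge product. A monomial has a multidegree in $\{0,1,2\}^n$. We order multidegrees lexicographically, and read $2,1,0$ as the up, level and down steps of a path.

The vectors $f_i=e_i-(e_{i+1}+\dots+e_n)/(n-i)$ form an orthogonal basis of $V_I$. The space $\bigwedge_0^{n-1}$ consists of the invariants of the Lefschetz $\mathfrak{sl}_2$ in $\bigotimes_i\bigwedge(W\otimes f_i)$. In each factor the even part is the standard representation and the odd part is trivial. The classical basis of invariants by non-crossing matchings has distinct leading monomials, whose multidegrees are Motzkin paths. Passing from the $f_i$ to the $e_i$ does not change them.

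Let $n\geq2$, and let $a$ be such a basis element for $\{2,\dots,n\}$, with leading path $\gamma$. The image of $1\cdot_{w'}a$ has leading path $(2,\gamma,0)$, which returns to height zero only at its end. The generator in arity one has path $(1)$. A Motzkin path factors uniquely into paths of these two kinds. Hence the $\cdot_w$-products of these elements have distinct leading monomials. At $q_1=q_2=1$ the products are counted by $1/(1-z-zu)=1+u$, so they form a basis.

Finally, $1\cdot_wa$ is decomposable. So $a\otimes w'\mapsto1\cdot_{w'}a$ identifies the summand of $\G(I)$ with $\A_{n-1}\otimes(W/\OO(-1))\otimes\OO(-1)$, which is the trivial bundle $\A_{n-1}\otimes\det W$.
\end{proof}

\begin{lemma}\label{lem:U}
Each fiber of $\g$ is a free Lie algebra, and $\U=\g/[\g,\g]$ is seminegative.
\end{lemma}
\begin{proof}
Write $\G'=\G^\bullet\oplus\G^\circ$ according to whether or not $*$ is the last letter. The two summands have series $q_1+Bu$ and $Bzu'$. Let $\B^\bullet\subset\B'$ be spanned by the words ending in $*$. The space $\Lie'(I)$ has a basis of elements
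\[
[i_1,[i_2,\dots,[i_n,*]\dots]]=i_1i_2\cdots i_n{*}+(\text{words not ending in }*).
\]
So projection is an isomorphism $\g'\to\B^\bullet$, and it takes the adjoint action of $\g$ to left multiplication.

Consider $\F=\B/\g\B$. Its derivative is the space of $\g$-coinvariants of $\B'/\g'\B$. Filter $\B'$ by the number of letters following $*$. By the displayed formula, the associated graded of $\B'/\g'\B$ is a quotient of $\B'/\B^\bullet\B$. By Lemma~\ref{lem:B}, the latter is fiberwise the free bimodule on $\G^\circ$. Hence, for a suitable filtration, there is a surjection
\begin{equation}\label{eq:surj}
\F\,\G^\circ\B\longrightarrow\operatorname{gr}\F'.
\end{equation}
Comparing with \eqref{eq:F}, we see by induction that the series of $\F$ is at most $F$, monomial by monomial. But a lift of $\F$ generates $\B$ over the enveloping algebra of $\g$, and $e^{q_1\ell}F=1+q_1u$. So the series of $\F$ equals $F$, and \eqref{eq:surj} is an isomorphism. By induction on the arity, $\F$ is seminegative.

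Now $\U'=\B^\bullet/\g\B^\bullet$ has a filtration with associated graded $\F\G^\bullet$. It is therefore seminegative, with series $(q_1+Bu)F=q_1ve^{-q_1\ell}$. Thus $\U$ has series $1-e^{-q_1\ell}$. In each fiber, the tensor algebra on $\U$ surjects onto the enveloping algebra of $\g$ and has the same series. So $\g$ is free.
\end{proof}

\subsection{Homology}
The isomorphism in the following proof is a form of the familiar vanishing of the reduced cyclic homology of a tensor algebra in positive degrees \cite[Chapter~3]{loday}.

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Since $\g$ is fiberwise free, $H_i(\g;-)=0$ for $i\geq2$. The de Rham map
\[
H_0(\g;\Sym^{m+1}\g)\to H_1(\g;\Sym^m\g),\qquad x_0\cdots x_m\mapsto\sum_ix_i\otimes x_0\cdots\widehat{x_i}\cdots x_m
\]
is injective. Indeed, let $\partial$ be the derivation that multiplies by the arity. Then $x\otimes f\mapsto\partial(x)f$ induces a map in the other direction, and the composite is multiplication by the arity. The Euler characteristic of $H_*(\g;\Sym\,\g)$ is $\Exp(q_1L)\Exp(-q_1L)=1$. So the de Rham maps are isomorphisms.

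Let $\LL=\g(1)$, a trivial bundle, and put $\K=H_0(\g;\Sym^{>0}\LL)$. After twisting, the isomorphisms above give $\K(-1)\approx H_1(\g;\Sym\,\LL)$. Taking Euler characteristics,
\[
1+(1-q_1)\ch\K=\Exp((1-q_1)L),
\]
so that $T=\pi(\ch\K)$.

If $\mathcal I$ is the augmentation ideal of $U(\g)$, then $H_1(\g;\Sym\,\LL)$ is a subbundle of $\mathcal I\otimes_{U(\g)}\Sym\,\LL$. The latter has a filtration with associated graded $\U\,\Sym\,\LL$, which is seminegative by Lemma~\ref{lem:U}. So $\K(-1)$ is seminegative, and Lemma~\ref{lem:pi} applies.
\end{proof}

\section{The identity class}
We turn to $H$, and begin with lower bounds for its identity part $h$. Put $\omega_n=(n-2)^2/n$. Write $e^{-q_1\ell}=1-q_1G_1-BG_2$ with $G_1$ and $G_2$ symmetric in $q_1,q_2$.

\begin{proposition}\label{prop:h}
The following statements hold.
\begin{enumerate}
\item $h/v^3\in\mathcal P$, and its first term is $B^2z^4/6$.
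\item $h_n\geq\omega_nBh_{n-1}$.
\item $0\leq G_1\leq z(1+y/2)$ and $0\leq BG_2\leq y/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $a=Az+2y$ and $\mathcal D=u\,d/du=(1-a)\theta$. If $f=v^rg$ then
\[
\theta g=a(\theta-r)g+v^{-r}\mathcal Df.
\]
Induction on the coefficients gives the following principle.
\begin{equation}\label{eq:principle}
\text{If $f=O(z^r)$ with $r\geq1$, and $\mathcal Df\in v^r\mathcal P$, then $f\in v^r\mathcal P$.}
\end{equation}

By \eqref{eq:F}, both $F$ and $F_u=dF/du$ are series in $q_1$ with coefficients in $\mathcal P$. Differentiating the definition of $G_1$ and $G_2$ gives $G_2'=vG_1$ and $G_1'=Q$, where $Q=\pi((1+q_2u)F)$. We have
\[
Q_u=\pi(q_2F)+Bu\,\pi(F),
\]
so $Q$, $Q_u$ and $Q_{uu}$ lie in $\mathcal P$, as do $G_1$ and $G_2$. By \eqref{eq:principle}, $Q_u\in v\mathcal P$. Also $\mathcal D(u\Pi)\in v^2\mathcal P$. Hence
\[
\mathcal D\theta Q=\mathcal D(u\Pi)\,Q_u+u^2\Pi\, Q_{uu}\in v^3\mathcal P.
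\]
The series $J=(\theta-1)^2G_1=\frac23Bz^3+\cdots$ satisfies $\mathcal DJ=z\mathcal D\theta Q$. So $J\in v^3\mathcal P$ by \eqref{eq:principle}.

Let $x$ be the identity part of $X$. Adding a fixed point in \eqref{eq:char} gives $x'=1+\prod_i(1+q_i(\theta-1))x$. Conjugating, we find that $\tilde x=xe^{-\ell}$ satisfies
\[
\theta\tilde x=ze^{-\ell}+\big(a(\theta-1)+y\Pi+Bz(\theta-1)^2\big)\tilde x.
\]
By Proposition~\ref{prop:split}, $\tilde x^{[\geq0]}=h$ and $\tilde x^{[-1]}=\pi((1-e^{-q_1\ell})/q_1)=G_1$. Therefore
\begin{equation}\label{eq:h}
\theta h=\big(a(\theta-1)+y\Pi+Bz(\theta-1)^2\big)h+BzJ.
\end{equation}
For $g=h/v^3$ this becomes
\[
\theta g=\big(a(\theta-4)+y\Pi+Bz(\theta-1+3(\Pi-1))^2\big)g+BzJ/v^3.
\]
Since $g=O(z^4)$, this recursion proves (1). Then \eqref{eq:h} gives (2).

In the same way, $Y=x'e^{-\ell}=\tilde x'+v\tilde x$ satisfies $\theta Y=(a\theta+y\Pi+Bz\theta^2)Y$. Solving in excess $0$ gives $Q+vh^{[0]}=(1-Bu^2)^{-1/2}$. Hence
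\[
Q-1\leq\frac{Bu^2}{2(1-Bu^2)}=\frac{y\Pi}2.
\]
As $\theta y=y+y\Pi$, we get $G_1\leq z(1+y/2)$. Then $\theta(BG_2)\leq y(1+y/2)\leq\theta y/2$.
\end{proof}

We can write $h_n=\sum_{N=0}^{n-4}B^{n-2-N}h_{n,N}$ with $h_{n,N}$ homogeneous of degree $N$. The proposition gives
\begin{equation}\label{eq:lambda}
h_{n,N}\geq\lambda_{n,N}:=\tfrac16\,\omega_{n,N}(v^3)_N,
\end{equation}
where
\[
\omega_{n,N}=\prod_{j=N+5}^n\omega_j=\frac{(n-2)!\,(N+3)(N+4)}{(N+2)!\,n(n-1)}.
\]
From now on the Schur polynomials of degree $N$ are written $s_{\beta,\alpha}$, with $\alpha+\beta=N$. Set
\[
\widehat A_N=\sum_{\alpha\leq N/2}\binom{N+1}{\alpha}s_{\beta,\alpha},\qquad \sigma_N=\frac{(N+6)^2(N+8)}{96(N+1)(N+2)(N+3)}.
\]

\begin{lemma}\label{lem:v}
The powers of $v$ satisfy the following inequalities.
\begin{enumerate}
\item $(yv^3)_N\leq\frac{N}{3(N+4)}(v^3)_N$ and $A(v^3)_{N-1}\leq(v^3)_N$.
\item $B(v^3)_{N-2}\leq\frac19(v^3)_N$ and $B(v^2)_{N-2}\leq\sigma_N(v^3)_N$.
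\item $B(v^3)_N(v^3)_{N'}\leq\frac13(v^3)_{N+N'+2}$.
\item The coefficient of $s_{\beta,\alpha}$ in $\binom{N+2}2\widehat A_N$ is at most $\chi$ times that in $(v^3)_N$. Here $\chi=1$ if $\alpha=0$. If $\alpha\geq1$, then $\chi=2$ for $N\leq8$ and $\chi=\frac{4(N+1)}{(N-1)(N+4)}$ for $N\geq9$.
\item If $N\geq18$, the coefficient of $s_{\beta,\alpha}$ in $v_N$ is at least $\alpha\frac{N-1}2\binom{N+1}\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lagrange inversion, the coefficient of $s_{\beta,\alpha}$ in $(v^r)_N$ is
\[
\frac{r(\beta-\alpha+1)}{(N+r)(N+r+1)}\binom{N+r+1}{\alpha}\binom{N+r+1}{\beta+1}.
\]
Divide the coefficient in $B(v^r)_{N-2}$ by that in $(v^3)_N$. For $r=4,3,2$ the results are
\[
\frac{4\alpha(\beta+1)}{3(N+2)(N+4)},\qquad\frac{\alpha(\alpha+3)(\beta+1)(\beta+4)}{(N+1)(N+2)(N+3)(N+4)},
\]
\[
\frac{2\alpha(\alpha+2)(\alpha+3)(\beta+1)(\beta+3)(\beta+4)}{3N(N+1)(N+2)^2(N+3)(N+4)}.
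\]
Each is at most its value at $\alpha=\beta=N/2$. With $Azv\leq v$, this proves (1) and (2).

Lagrange inversion also gives $(v^3)_N=\sum_cC_c\binom{N+2}{2c+2}B^cA^{N-2c}$, where $C_c=\frac3{2c+3}\binom{2c+3}c$. The sequence $C_c=1,3,9,28,\dots$ is log convex, so $3C_cC_{c'}\leq C_{c+c'+1}$. Vandermonde's identity now proves (3).

The coefficient of $s_{\beta,\alpha}$ in $(v^3)_N$, divided by $\binom{N+1}\alpha$, is
\[
\frac{(\beta-\alpha+1)(N+2)(N+4)!}{(\alpha+3)!\,(\beta+4)!}.
\]
The coefficient in $v_N$, divided by $\alpha\binom{N+1}\alpha$, is
\[
\frac{(\beta-\alpha+1)(N+2)!}{(N+1)\,\alpha\,(\alpha+1)!\,(\beta+2)!}.
\]
Both are log concave for $\alpha\geq1$. So (4) and (5) follow by evaluating at $\alpha\leq1$ and at $\alpha=\lfloor N/2\rfloor$.
\end{proof}

\section{The remaining classes}
\subsection{Statement of the estimates}
For a symmetric polynomial $f$, put
\[
\la f\ra_{n,N}=\sum_{k\mid n,\ k\geq2}\big|(fK_{k,n})[N]\big|.
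\]
For $0\leq N\leq n-4$, let
\[
R_{n,N}=\la1\ra_{n,N}+\la1-A\ra_{n-1,N},\qquad E_{n,N}=(3/4)^{n-3-N}\omega_{n,N}A^N.
\]
Let $\gamma_{m,N}$ be the least number with $\la\Delta\ra_{m,N}\leq\gamma_{m,N}\lambda_{m+1,N}$, and put $g_m=\sum_{N=0}^{m-3}\gamma_{m,N}$.

\begin{proposition}\label{prop:est}
The following estimates hold.
\begin{enumerate}
\item For $n\geq9$ and $\alpha\geq1$, the coefficient of $s_{\beta,\alpha}$ in $R_{n,N}$ is at most $r_n$ times that in $\lambda_{n,N}$. Here $r_n$ is $0.1$ for $n\leq13$, is $0.26$ for $14\leq n\leq16$, is $0.21$ for $17\leq n\leq29$, and is $0.09$ for $n\geq30$.
\item $R_{n,N}\leq\frac23h_{n,N}+E_{n,N}$ for all $n\geq4$.
\item For $N=n-2\geq0$ we have $\la\Delta\ra_{n,N}\leq\frac12v_N$, and
\[
\la1\ra_{n,N}+B\la1\ra_{n-1,N-2}\leq\tfrac56v_N,\qquad \la1\ra_{n+1,N}+\la1-A\ra_{n,N}\leq\tfrac56v_N.
\]
\item $g_3+\dots+g_{n-4}\leq1.35\,\omega_n$ for all $n\geq7$.
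\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. The coefficients with $\alpha=0$ can be read from
\begin{equation}\label{eq:alpha0}
nK_{k,n}(t,0)=-\mu(k)\bar\nu_k(t)\prod_{s=1}^r(\nu_k(t)+ks),\qquad n=k(r+1).
\end{equation}
Up to the factor $-\mu(k)$, this polynomial begins $t^{n-2}-rt^{n-3}$ if $k=2$, and $t^{n-2}+t^{n-3}$ if $k\geq3$. An integer $m$ has at most $m/j$ divisors $k\geq j$. This already proves (3) for $\alpha=0$ and all $n$.

\subsection{A bound in one variable}
Let $c_k$ be the largest absolute value of a coefficient of $\bar\nu_k$. These coefficients are partial sums of $\sum_{d\mid k}\mu(d)$. Pairing $d$ with $pd$ for a prime $p\mid k$ shows that $c_k\leq\max(1,2^{j-2})$ if $k$ has $j$ distinct prime factors. It follows that
\begin{equation}\label{eq:ck}
\sum_{k\geq3}\frac{c_k^2}{k^2}<0.42,\qquad\sum_{k\mid m,\ k\geq3}\frac{c_k^2}k\leq\frac m{20}\quad(m\geq19).
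\end{equation}
The first sum exceeds $\sum_{k\geq3}k^{-2}<0.395$ by less than $0.02$, as one sees by grouping the Euler product according to $j$. The second is at most $2.47+m/225$, which suffices for $m\geq55$, and it is below $1.1$ for $m\leq54$ and below $0.7$ for $19\leq m\leq21$.

Put $\zeta_k(t)=\sum_{d\mid k,\,d>1}|\mu(d)|t^{k/d}$. For $n=k(r+1)$, define
\[
\psi_{k,n}(t)=\sum_{d=0}^{2k-4}\frac{t^d}{\max\big(1,\binom d{k-2}\big)}\cdot\prod_{s=1}^r\big(t^k+2\zeta_k(t)+ks\big).
\]
Write $f\ll g$ if each monomial coefficient of $f$ is bounded in absolute value by that of $g$. Note that $f\ll cA^N$ implies $|f|\leq c\widehat A_N$.

\begin{lemma}\label{lem:psi}
We have $nK_{k,n}\ll c_k^2\,\psi_{k,n}(A)$.
\end{lemma}
\begin{proof}
The first factor of $\psi_{k,n}(A)$, times $c_k^2$, bounds $\bar\nu_k(q_1)\bar\nu_k(q_2)$. Recursion \eqref{eq:m} writes $m_r$ as a sum over Motzkin paths of length $r$. A down step has weight $P$, and a level step in position $s$ has weight $S+ks'$ for some $s'\leq s$. Expand, and delete the level steps at which $ks'$ was chosen. With $x_i=q_i^k+\zeta_k(q_i)$, this gives
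\[
m_r\ll\sum_sk^{r-s}e_{r-s}(1,\dots,r)\,v_s(x_1,x_2),\qquad v_s(x_1,x_2)\ll\sum_i\binom si^2x_1^ix_2^{s-i},
\]
where $e_j$ is the elementary symmetric polynomial.

It remains to bound the last sum by $(A^k+2\zeta_k(A))^s$. Fix an ordered choice of $p$ monomials from $\zeta_k(q_1)$ and $p'$ from $\zeta_k(q_2)$. A given monomial $q_1^\alpha q_2^\beta$ then arises from at most one $i$, with coefficient
\[
\binom s{p,\,p',\,s-p-p'}\binom{s-p-p'}{i-p}\binom si.
\]
The product of the last two factors is at most $\binom{2s-p-p'}{2i-p}\leq\binom{\alpha+\beta}\alpha$.
\end{proof}

Let $\eta=3/5$, and let $\psi_{k,n}\{f\}$ be the coefficient of $t^{n-2-f}$ in $\psi_{k,n}$.

\begin{lemma}\label{lem:psibound}
Let $n\geq19$. Then $\psi_{2,n}\{0\}=1$ and $\psi_{2,n}\{1\}=n-2$, while $\psi_{k,n}\{f\}\leq n/k$ for $k\geq3$ and $f\leq1$. For $f\geq2$ and $N=n-2-f$,
\[
\psi_{2,n}\{f\}\leq\frac45\,\eta^{f-2}\frac{(n-2)!}{N!},\qquad\psi_{k,n}\{f\}\leq\frac{n^2}{k^2}\,\eta^{f-2}\frac{(n-4)!}{N!}\quad(k\geq3).
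\]
\end{lemma}
\begin{proof}
Let $k=2$. The values at $f=2,3$ are $3r^2-r$ and $r(r-1)(10r-2)/3$, and these obey the bound once $r\geq3$. For $f\geq4$ we use induction from $n=8$, where the coefficients are $1,6,24,56,92,88,48$. The inductive step requires $\eta^2f(2N+f-1)\geq2\eta N+N+f$, which holds for $f\geq4$.

Let $k\geq3$. In the product defining $\psi_{k,n}$, a term of $\zeta_k$ lowers the degree by at least $k/2$, and a constant term lowers it by $k$. For $f\leq1$ at most one term of $\zeta_k$ is used and no constant. This gives $\psi_{k,n}\{f\}\leq1+r$ for every $n$. For $f=2$ we may also use one constant or, if $k$ is even, two terms of $\zeta_k$. These choices contribute $3r(r+1)/4$ if $k=3$, and at most $r^2$ otherwise. So $\psi_{k,n}\{2\}\leq(r+1)^2$, provided that $r\geq3$ when $k=3$.

For $f\geq3$ we use induction on $n$. If $k\geq7$ it starts at $n=k$, where all coefficients are at most $1$. For $k=3,4,5,6$ it starts at $n=12,12,15,12$, where one multiplies out the product. To pass from $n$ to $n+k$, multiply by $t^k+2\zeta_k(t)+n$, and divide each contribution by the bound to be proved. Put $x=(r+1)/(r+2)$. The term $t^k$ contributes at most $x^3$. The other terms contribute at most $x/(r+2)$ times
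\[
\max\left(\frac{n(r+1)}{\eta^3(n-3)^3},\frac n{\eta(n+k-4)}\right)+\max\left(\frac n{\eta^2(n-3)^2},\frac k{\eta(n+k-4)}\right).
\]
The two maxima account for the constant $n$ and for $2\zeta_k$. In each, the first entry comes from the inductive hypothesis and the second from the bound for $f\leq1$. The displayed sum is below $3$ if $n\geq k\geq7$, or if $k\leq6$ and $n\geq12$. Since $1-x^3\geq3x/(r+2)$, the induction closes.
\end{proof}

\subsection{Large arity}
We prove (1)--(3) of Proposition~\ref{prop:est} for $n\geq20$, and we bound $g_m$ for $m\geq20$. Let $a_m$ be $\frac43\sum_{k\mid m,\,k\geq3}c_k^2/k^2$, increased by $\frac45$ if $m$ is even. By \eqref{eq:ck}, $a_m+a_{m+1}\leq1.36$. Put
\[
a'_m=\tfrac{20}{19}a_m+0.063,\qquad b_{n,N}=\eta^{n-4-N}\frac{(n-2)!}{n\,N!}.
\]
For $m\geq19$, Lemmas~\ref{lem:psi} and~\ref{lem:psibound} give
\begin{equation}\label{eq:tail}
\la1\ra_{m,N}\leq a_mb_{m,N}\widehat A_N,\qquad\la1-A\ra_{m,N}\leq a'_mb_{m+1,N}\widehat A_N,
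\end{equation}
for $N\leq m-4$ and $N\leq m-3$ respectively. The constant $0.063$ covers the terms with $k\geq3$ and $f=1$, by \eqref{eq:ck}. Hence $R_{n,N}\leq\frac32b_{n,N}\widehat A_N$.

By Lemma~\ref{lem:v}(4), a coefficient of $b_{n,N}\widehat A_N$ is at most $\chi x_{n,N}$ times that of $\lambda_{n,N}$, where
\[
x_{n,N}=\frac{12(n-1)\eta^{n-4-N}}{(N+3)(N+4)}.
\]
For $\alpha\geq1$ the number $\frac32\chi x_{n,N}$ is largest at $N=n-4$, where it equals $72(n-3)/(n^2(n-5))$. This proves (1), and also (2) for $\alpha\geq1$. For $\alpha=0$ and $N<n-4$, use $\frac32x_{n,N}\leq\frac35$. For $\alpha=0$ and $N=n-4$, the coefficient of $h_{n,N}$ is
\[
\frac{\dim D_n^2}{n(n-1)}=\frac{3n-4}{24}\,b_{n,N}\geq\frac94\,b_{n,N}.
\]
This completes (2).

The coefficient of $s_{\beta,\alpha}$ in $B\widehat A_{N-2}$ is at most $\min(\frac13,\frac\alpha{N+1})$ times that in $\widehat A_N$. Moreover $\la1-A\ra_{n,n-2}\leq(1+n/10)\widehat A_{n-2}$, and $\la1\ra_{m,N}\leq(1+m/20)\widehat A_N$ for $N=m-3,m-2$. By Lemma~\ref{lem:v}(5), for $\alpha\geq1$ the first left side in (3) is at most
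\[
\frac{2+n/5}{n-3}+\frac{2.72}n<\frac12
\]
times $v_N$. The other two are at most $(4.1+0.3n)/(n-3)<\frac56$ times $v_N$. This proves (3).

Finally, $\la\Delta\ra_{m,N}\leq\la1-A\ra_{m,N}+B\la1\ra_{m,N-2}$. The last term has no coefficient with $\alpha=0$, and by \eqref{eq:tail} it is at most $\frac{N-1}5a'_mb_{m+1,N}\widehat A_N$. So $\gamma_{m,N}$ is at most $a'_mx_{m+1,N}$ for $N\geq9$, and at most $4.8$ times this for $N\leq8$. Summing over $N$ gives $g_m\leq46a'_m/(m+1)$. Hence
\begin{equation}\label{eq:gtail}
g_m+g_{m+1}\leq\frac{72}{m+1}\qquad(m\geq20).
\end{equation}

\subsection{Small arity}\label{sec:small}
What remains of Proposition~\ref{prop:est} is a finite calculation. In arity at most $12$ we expand $K_{k,n}$ exactly. With $[r]=(S+k)\cdots(S+rk)$, recursion \eqref{eq:m} gives $m_1=[1]$ and
\begin{align*}
m_2&=[2]+P,\\
m_3&=[3]+P(3S+5k),\\
m_4&=[4]+P(6S^2+25kS+25k^2)+2P^2,\\
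m_5&=[5]+P(10S^3+75kS^2+182k^2S+141k^3)+P^2(10S+22k).
\end{align*}
In arities $13$ through $20$ we use \eqref{eq:alpha0} for $\alpha=0$, and the polynomials of Lemma~\ref{lem:psi} for $\alpha\geq1$. The coefficient of $s_{N,0}$ in $h_{n,N}$ is $\dim D_n^{n-2-N}/(n^2-n)$.

For example, $R_{6,2}=\frac32s_{2,0}+\frac{41}{30}s_{1,1}$. The coefficient of $s_{2,0}$ on the right side of (2) is $\frac79+\frac34$, and this is the closest case of (2).

The tables give upper bounds. Row (1) bounds the least admissible $r_n$, and row (2) bounds the ratio of the two sides of (2).
\[
\begin{array}{c|cccccccccc}
n&3&4&5&6&7&8&9&10&11&12\\ \hline
(1)&&&&&&&0.096&0.083&0.04&0.04\\
(2)&&0.97&0.86&0.99&0.95&0.67&0.67&0.66&0.6&0.6\\
g_n&2&3.17&0.25&3.16&0.02&1.59&0.15&1.10&0.01&0.90
\end{array}
\]
\[
\begin{array}{c|ccccccc}
n&13&14&15&16&17&18&19\\ \hline
(1)&0.05&0.25&0.26&0.24&0.18&0.17&0.15\\
(2)&0.6&0.6&0.6&0.6&0.6&0.6&0.6\\
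g_n&1.3&1.3&1.3&1.3&1.3&1.3&1.3
\end{array}
\]
In (3), for $\alpha\geq1$ and $n\leq19$, the ratio of the two sides is at most $3/4$. This value is attained by $\la\Delta\ra_{4,2}=\frac12s_{2,0}+\frac34s_{1,1}$.

The tables give (4) for $n\leq23$. The closest case is $n=10$, where $8.58\leq8.64$. They also give $g_3+\dots+g_{19}\leq21.45$. Together with \eqref{eq:gtail} and $\omega_n\geq n-4$, this gives (4) for $n\geq24$. Proposition~\ref{prop:est} is proved.

\section{The main theorem}\label{sec:main}
We can now assemble the estimates.

\begin{theorem}\label{thm:H}
The series $H$ is effective. Consequently so is $X=T+\Exp(L)H$, and $D_n$ is strongly equivariantly log concave for every $n$.
\end{theorem}

Let $R=\sum_{n,N}B^{n-2-N}R_{n,N}z^n$, and define $E$ from the $E_{n,N}$ in the same way. By \eqref{eq:kappa},
\[
R=\|\pi(\rho)\|+z\|\pi(q_1\rho)\|.
\]
Put also
\[
\Theta=\big\|(\log\Gamma)^{[\geq1]}\big\|=\sum_m\sum_{N\leq m-3}B^{m-1-N}\la\Delta\ra_{m,N}z^m.
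\]

\begin{lemma}\label{lem:master}
We have
\[
\|H-h(p_1)\|\leq R+(e^{y/2}-1)h+\frac{7y/6}{1-y/2}R+(e^\Theta-1)\Big(e^{y/2}h+\tfrac12e^{4y/3}R\Big).
\]
\end{lemma}
\begin{proof}
Every series can be written uniquely as $f=f_0+q_1f_1$ with $f_0$ and $f_1$ symmetric. Say that $f\preceq g$ if $\|f_0\|\leq g$ and $\|f_1\|\leq zg$. In that case $\|\pi(\rho f)\|\leq Rg$. By Proposition~\ref{prop:h}(3), $e^{-q_1\ell(p_1)}\preceq1+y/2$.

Since $q_1^2=Aq_1-B$, the two components of $f\log\Phi$ are
\[
B\kappa^{[-2]}f_0+B\kappa^{[-1]}f_1\qquad\text{and}\qquad-\kappa^{[-1]}f_0+\big(B\kappa^{[-2]}-A\kappa^{[-1]}\big)f_1.
\]
Proposition~\ref{prop:est}(3) therefore shows that $f\preceq g$ implies $f\log\Phi\preceq\frac56yg$. It also shows that $\|\log\Gamma\|\leq y/2+\Theta$. Now Proposition~\ref{prop:split} gives
\[
\|H-h(p_1)\|\leq(e^{y/2+\Theta}-1)h+R\,(1+y/2)\int_0^1e^{(5/6-t/3)y+t\Theta}dt.
\]
To finish, use $e^{t\Theta}\leq1+t(e^\Theta-1)$, together with two inequalities between power series in $y$:
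\[
(1+y/2)\int_0^1e^{(5/6-t/3)y}dt\leq1+\frac{7y/6}{1-y/2},\qquad(1+y/2)e^{5y/6}\leq e^{4y/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Theta}
With $\epsilon=0.075$ we have $\Theta h\leq\epsilon h$ and $\Theta R\leq\frac{13}6\epsilon h$.
\end{lemma}
\begin{proof}
Consider the term of $\Theta$ indexed by $m$ and $N$, and put $e=m-3-N$. Its coefficient is at most $\frac16\gamma_{m,N}\omega_{m+1,N}B^{e+2}(v^3)_N$. Let $n\geq m+4$. By Proposition~\ref{prop:h}(1) and Lemma~\ref{lem:v}(3), the product of this with $h_{n-m}$ is at most
\[
\tfrac1{18}\gamma_{m,N}\,\omega_{m+1,N}B^{e+1}h_{n-1-e}\leq\frac{\gamma_{m,N}}{18\,\omega_n}h_n.
\]
Here we used Proposition~\ref{prop:h}(2) and the fact that $\omega_j$ increases with $j$. Summing and applying Proposition~\ref{prop:est}(4) gives $\Theta h\leq\epsilon h$.

By Lemma~\ref{lem:v}, $BA^{N'}(v^3)_N\leq\frac19(v^3)_{N+N'+2}$. So, by \eqref{eq:lambda}, the product of the same term with $E_{n-m}$ is at most $\gamma_{m,N}h_n/(12\omega_n)$. Thus $\Theta E\leq\frac32\epsilon h$. Now use $R\leq\frac23h+E$.
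\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Fix an arity $n$. By Proposition~\ref{prop:split} we need only consider the coefficients of $s_{i,j}$ with $i\leq n-3$ and $i+j\geq n$. These are the coefficients with $\alpha\geq1$, and they exist only for $n\geq6$. We verify \eqref{eq:dom} for each of them.

For $n\leq8$ we compute directly from \eqref{eq:char} and the definition of $H$. Only the terms
\[
L=p_1+\tfrac12A(p_1^2-p_2)+\tfrac13s_{2,0}(p_1^3-p_3)+\tfrac13B(2p_1^3+p_3)+\cdots
\]
are needed. The two sides of \eqref{eq:dom}, rounded down and up respectively, are as follows. The first column is the example of Section~\ref{sec:example}.
\[
\begin{array}{c|c|cc|cccc}
n&6&7&7&8&8&8&8\\
(i,j)&(3,3)&(4,3)&(4,4)&(5,3)&(4,4)&(5,4)&(5,5)\\ \hline
\text{left}&2.00&8.39&8.73&22.7&23.0&51.0&45.3\\
\text{right}&1.73&2.65&1.47&2.9&7.6&5.6&4.9
\end{array}
\]

Let $n\geq9$, and put $\tau=(n-4)/(3n)$. By Proposition~\ref{prop:h}(1) and Lemma~\ref{lem:v}(1), we have $(y^ph)_n\leq\tau^ph_n$ for all $p$. Also
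\[
\frac y{(1-y/2)(1-Az)}\leq yv=Bz^2v^2,
\]
and $(3/4)^{n-4-N}\sigma_N\leq\sigma_{n-4}$ for $2\leq N\leq n-4$. So Lemma~\ref{lem:v}(2) and \eqref{eq:lambda} give
\[
\Big(\frac y{1-y/2}E\Big)_n\leq\frac92\,\sigma_{n-4}h_n.
\]
Insert these bounds, Proposition~\ref{prop:est}(1) and (2), and Lemma~\ref{lem:Theta} into Lemma~\ref{lem:master}. The right side of \eqref{eq:dom} is then at most the left side times
\[
r_n+(e^{\tau/2}-1)+\frac{7\tau}{9(1-\tau/2)}+\frac{21}4\sigma_{n-4}+(e^\epsilon-1)\Big(e^{\tau/2}+\frac{13}{12}e^{4\tau/3}\Big).
\]
As $n$ grows, $\tau$ increases to $1/3$ and $\sigma_{n-4}$ decreases. The five terms are therefore bounded as follows.
\[
\begin{array}{c|ccccc|c}
&&&&&&\text{sum}\\ \hline
9\leq n\leq13&0.10&0.123&0.203&0.257&0.203&0.886\\
14\leq n\leq16&0.26&0.134&0.223&0.147&0.207&0.971\\
17\leq n\leq29&0.21&0.155&0.262&0.124&0.214&0.965\\
n\geq30&0.09&0.182&0.312&0.087&0.224&0.895
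\end{array}
\]
Every sum is less than $1$, so $H$ is effective. Since $\Exp(L)$ is effective, and $T$ is effective by Theorem~\ref{thm:T}, so is $X$.
\end{proof}

\end{document}
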